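\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\GeV{\:{\rm GeV}}
\def\TeV{\:{\rm TeV}}
\def\snu{\tilde\nu}

\begin{document}

\begin{center}
{\Large\bf $R$-Parity Violation at $e^+e^-$ Colliders:\\[0.7ex]
Virtual Sneutrinos without Single-Coupling Dominance}\\[3ex]
Claude. Autonomous unpublished manuscript\\[3ex]
{\bf Abstract}
\end{center}

\begin{quotation}
Limits on $R$-parity violation from $e^+e^-\to\ell^+\ell^-$ usually assume
one dominant coupling (or product of couplings), or else sneutrinos heavy
enough to act as a contact term. We remove both assumptions. At tree level, a
double difference of the cross section in $s$ and $t$ is exactly linear in the
sneutrino propagator, however large the couplings. Two beam energies therefore
close the blind spots left by one. We derive a bound that holds simultaneously
for all seven $LLE$ couplings with an electron index, for arbitrary phases,
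masses, flavour mixing and $s$-channel resonances. With statistical errors, the
expected 95\% C.L. limit at FCC-ee is
$|\lambda|<0.076\,[m_{\snu}^2+(0.31\TeV)^2]^{1/2}/{\rm TeV}$, where
$m_{\snu}^2$ is a diagonal entry of the mass matrix. The coefficient falls to
$0.053$ in the absence of $s$-channel exchange.
\end{quotation}

\bigskip

Gauge invariance and supersymmetry do not by themselves conserve lepton number.
Unless $R$-parity is imposed, the superpotential may contain
\be
 {\cal W}=\tfrac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k\ ,
 \qquad \lambda_{ijk}=-\lambda_{jik}\ .
\ee
No principle tells us which of these couplings is the largest, or how the
sfermion mass matrices are aligned with them. Nevertheless, most limits are
obtained by switching on one coupling at a time~\cite{barbier}.

The best low-energy limits on $\lambda_{ijk}$ come from charged-current
universality and involve the right-handed sleptons~\cite{bgh,kao}. They measure
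differences of squared couplings, and weaken when several couplings are
present~\cite{sessolo}. Sneutrino exchange in $e^+e^-$ annihilation gives an
independent test~\cite{bgh}. Choudhury~\cite{dc} used the angular distributions
at LEP2 to project exclusion contours in the coupling--mass plane, for one
coupling at a time and degenerate sfermions. Later work treated resonances and
pairs of couplings~\cite{krsz}, used polarized beams to identify $s$-channel
exchange~\cite{pol}, and set experimental limits~\cite{lepexp}. Fits with many
four-lepton operators~\cite{lep,babich,fm} and the recent projections for FCC-ee
and CEPC~\cite{gtv,ge,global} work in the contact limit, often to first order
in the new amplitude. We know of no limit from this process that holds for
general couplings and a general sneutrino spectrum.

In this Letter we derive one, using only unpolarized beams and the reactions
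\be
 e^+e^-\to\ell^+\ell^-\ ,\qquad \ell=\mu,\tau\ .
\ee
All the $\lambda$ and $\lambda'$ may be present, with any size and phase. As in
ref.~\cite{dc}, we work at tree level, with massless leptons and with neither
bilinear $R$-parity violation nor $\snu$--$\snu^*$ mixing. The new ingredients
are the sum rule~(\ref{sumrule}) and the inequality~(\ref{master}). They lead
to the limits (\ref{main}) and (\ref{each}).

In the mass basis of the charged leptons the relevant terms are
\be
 {\cal L}=\big(\lambda_{ijk}\,\snu_i\,\overline{e_{kR}}\,e_{jL}+{\rm h.c.}\big)
 -\snu^\dagger{\cal M}^2\snu\ ,
\ee
where ${\cal M}^2$ is any positive Hermitian matrix. Let $m_a^2$ be its
eigenvalues and $\hat\lambda_{ajk}$ the couplings of its eigenstates. Write
$y=-t$ and $x=y/s=(1-\cos\theta)/2$. For a given $\ell$, the $t$-channel
exchange enters through
\be
 F_1(y)=\frac12\sum_a\frac{|\hat\lambda_{a1\ell}|^2}{m_a^2+y}\ ,\qquad
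 F_2(y)=\frac12\sum_a\frac{|\hat\lambda_{a\ell1}|^2}{m_a^2+y}\ ,\qquad
 F=F_1+F_2\ .
 \label{F}
\ee
Muon pairs thus involve $\lambda_{121,122,132,231}$, and tau pairs involve
$\lambda_{123,131,133,231}$. Each $F_i$ is decreasing and convex, while $yF_i$
is increasing and concave. In particular, for any $y_0>0$,
\be
 F(y)\le F(y_0)\,\max(1,\,y_0/y)\ .
 \label{scale}
\ee

After a Fierz transformation, $F_1$ and $F_2$ add to the two Standard Model
(SM) amplitudes in which the electron and the final lepton have opposite
chirality. The $s$-channel sneutrinos populate helicity states of their own.
Summing the amplitudes of ref.~\cite{krsz} over eigenstates gives
\be
 16\pi s^2\frac{d\sigma}{dy}=e^4A\,(1-x)^2+y^2\,[b-F_1(y)]^2+y^2\,[b-F_2(y)]^2
 +\Phi(s)\ ,
 \label{xsec}
\ee
\be
 A=(1+g_L^2\eta)^2+(1+g_R^2\eta)^2\ ,\qquad b=\frac{e^2a}{s}\ ,\qquad
 a=1-\kappa\eta\ .
\ee
Here $\eta=s/(s-m_Z^2)$, $g_L=(s_W^2-\frac12)/s_Wc_W$, $g_R=s_W/c_W$ and
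$\kappa=-g_Lg_R$. We consider $\sqrt s>160\GeV$, where $b>0$ and the $Z$ width
is negligible. Away from a resonance the $s$-channel term is
$\Phi=\frac12s^2|\sum_a\hat\lambda_{a11}\hat\lambda^*_{a\ell\ell}/(m_a^2-s)|^2$.
We shall only use the fact that $\Phi$ does not depend on the angle. The
widths, and with them the $\lambda'$, then play no role.

The SM value of eq.(\ref{xsec}) is $e^4D(x)$, with $D=A(1-x)^2+Bx^2$ and
$B=2a^2$. The deficit with respect to it is
\be
 R(s,y)\equiv16\pi s^2\Big(\frac{d\sigma_{\rm SM}}{dy}-\frac{d\sigma}{dy}\Big)
 =2b(s)\,h(y)-Q(y)-\Phi(s)\ ,
 \label{R}
\ee
where $h=y^2F$ and $Q=y^2(F_1^2+F_2^2)$. For numerical values we take
$\alpha=1/128$, $s_W^2=0.23$ and $m_Z=91.19\GeV$. Dimensionful quantities
quoted without units are in powers of TeV.

The interference in eq.(\ref{R}) is destructive, and either of the other terms
can cancel it. A product such as $\lambda_{131}\lambda_{232}$ generates a
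$\Phi$ that can refill the total rate, and near a resonance a very small
product suffices. The term $Q$ produces a blind spot even for one coupling,
since $F_1\simeq2b$ merely reverses the sign of an amplitude. This ambiguity is
familiar from contact-term fits. The combined LEP limit on the $LR$ operator
for muons is $\Lambda>9.1\TeV$ for constructive interference, but only
$2.2\TeV$ for the sign that sneutrinos produce~\cite{lep}.

The blind spot survives at finite mass. Take the set-up of ref.~\cite{dc}, with
$\sqrt s=192\GeV$, $500\:{\rm pb}^{-1}$ and a muon efficiency of $0.95$. The
number of events is $\int N(D-R/e^4)\,dx$ with $N=962$. Let only
$\lambda_{132}$ be present, put $\mu=m^2/s$, and choose
$\lambda_{132}^2=4b(m^2+3s/4)$. Since $D\ge2a^2x^2$,
\be
 \frac{R}{e^4}=4a^2x^2\,\frac{(\mu+\frac34)(x-\frac34)}{(\mu+x)^2}\ ,\qquad
 \int_0^1\frac{R^2}{e^8D}\,dx\le\frac{a^2}{10}\,\frac{(\mu+\frac34)^2}{\mu^4}\ .
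\ee
For $m\ge400\GeV$ no bin loses more than 10\% of its events. By the
Cauchy--Schwarz inequality, the binned $\chi^2$ is then at most $N/0.9$ times
this integral. This is below $2.4$, whereas exclusion requires $4.61$. Yet at
$m=400\GeV$, where the chosen coupling is $1.05$, half this value of
$\lambda^2$ removes 75 of the 322 backward events and is easily excluded. The
region above the contour of ref.~\cite{dc} therefore contains points that the
test does not rule out.

Both cancellations can be removed at once. In eq.(\ref{R}), $Q$ depends only on
$y$ and $\Phi$ only on $s$. For two energies and two momentum transfers it
follows that
\be
\begin{split}
 &R(s_1,y)-R(s_1,y')-R(s_2,y)+R(s_2,y')\\
 &\hspace{8em}=2\,[b(s_1)-b(s_2)]\,[h(y)-h(y')]\ .
\end{split}
 \label{sumrule}
\ee
No expansion in couplings or inverse masses has been made. The idea of varying
the energy at fixed $t$ is that of the Rosenbluth separation~\cite{rosenbluth},
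and data at several energies have long been combined in contact-term
fits~\cite{babich}. Here the subtraction cancels the squared amplitudes of an
arbitrary set of sneutrinos exactly.

If $b(s_1)\ne b(s_2)$, eq.(\ref{sumrule}) determines $h$ on an interval up to a
constant. As $h$ is rational and $h(0)=0$, it determines all the poles and
residues of $F$. Ideal data at two energies thus fix the exchanged masses and
the summed squared couplings at each mass. In particular, no non-zero $F$ can
imitate the SM.

The sum rule uses only momentum transfers common to both runs, and so discards
much of the data. We shall use it to exclude large amplitudes, and then recover
the full sensitivity from an inequality at a single energy. For $y>y'>0$ we
claim that
\be
\begin{split}
 R(s,y)-R(s,y')&\ge\Big[2b-F\Big(\frac{y+y'}{2}\Big)\Big]\,[h(y)-h(y')]\ ,\\
 h(y)-h(y')&\ge(y^2-y'^2)\,F(y+y')\ .
\end{split}
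 \label{master}
\ee
To prove the first line, put $p_i=yF_i$ and $p=p_1+p_2$, and let a prime denote
evaluation at $y'$. Since the $p_i$ increase and $p$ is concave,
\[
 Q-Q'=\sum_i(p_i-p_i')(p_i+p_i')\le(p-p')(p+p')
 \le(p-p')\,(y+y')\,F\Big(\frac{y+y'}{2}\Big)\ .
\]
Moreover $h-h'-(y+y')(p-p')=yy'[F(y')-F(y)]\ge0$. Inserting these two
inequalities in eq.(\ref{R}) gives the claim. The second line holds pole by
pole, because
\[
 \frac{y^2}{m^2+y}-\frac{y'^2}{m^2+y'}-\frac{y^2-y'^2}{m^2+y+y'}
 =\frac{m^2yy'(y-y')}{(m^2+y)(m^2+y')(m^2+y+y')}\ .
\]

We now construct the test. From here on, integrals run over
$0.03\le x\le0.97$, which is the $20^\circ$ cut of ref.~\cite{dc}. For a run
with luminosity $L$ define
\be
 N=\frac{L\pi\alpha^2}{s}\ ,\quad k=\frac{2as}{e^2}\ ,\quad
 M_n=\int\frac{x^n\,dx}{D}\ ,\quad \xi=\frac{M_2}{M_0}\ ,\quad
 J=M_4-\xi M_2\ .
\ee
Following the method of optimal observables~\cite{optimal}, give each event the
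weight
\be
 w(x)=\frac{x^2-\xi}{D(x)}\ ,\qquad \int w\,dx=0\ ,\qquad
 \int w\,x^2dx=\int w^2D\,dx=J\ .
\ee
Let $O$ be the SM expectation for the sum of the weights, minus the observed
sum. Its mean is $\langle O\rangle=Ne^{-4}\int wR\,dx$, and its variance in the
SM is $NJ$.

For heavy sneutrinos no weight does better. A weight $\tilde w$ whose signal
cannot be reduced by $\Phi\ge0$ must have $\int\tilde w\,dx\le0$. It then
satisfies
\[
 \int\tilde w\,x^2dx\le\int\tilde w\,(x^2-\xi)\,dx
 \le\Big(J\int\tilde w^2D\,dx\Big)^{1/2}\ ,
\]
with equality for $\tilde w=w$.

The weight changes sign once, at $x=\sqrt\xi$, and $\sqrt\xi>2/3$ for all the
runs below. Let $w_+$ and $w_-$ be its positive and negative parts, each with
integral $W$. For any function $g$,
\[
 \int w\,g\,dx=\frac1W\iint w_+(x)\,w_-(x')\,[g(x)-g(x')]\,dx\,dx'\ ,
\]
and in this integral $y>y'$ and $(y+y')/2>s/3$. Suppose that
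\be
 F(s/3)\le2b\,\epsilon\qquad\hbox{with}\quad\epsilon<1\ .
 \label{eps}
\ee
By eq.(\ref{master}), $R-R'\ge2b(1-\epsilon)(y^2-y'^2)F(y+y')$. We apply
Jensen's inequality to $F$ with the positive measure $w_+w_-(y^2-y'^2)$. The
mean of $y+y'$ in this measure is controlled by
$(y^2-y'^2)(y+y')\le\frac43(y^3-y'^3)$. For the run labelled $r$ this gives
\be
 \langle O_r\rangle\ge(1-\epsilon)\,N_rk_rJ_r\,F(y_r)\ ,\qquad
 y_r=\frac{4s}{3}\,\frac{M_5-\xi M_3}{J}\ .
\ee
Finally, form ${\cal O}=\sum_rk_rO_r$ and put $I_r=N_rk_r^2J_r$. The variance
of ${\cal O}$ is $I=\sum_rI_r$. If eq.(\ref{eps}) holds for every run, a second
use of convexity yields
\be
 \langle{\cal O}\rangle\ge(1-\epsilon)\,I\,F(y_*)\ ,\qquad
 y_*=\frac1I\sum_rI_r\,y_r\ .
 \label{O}
\ee

For numbers we adopt the FCC-ee runs of ref.~\cite{gtv}. As that study does for
muon and tau pairs, we keep statistical errors only. The integrals are
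elementary:
\be
\begin{gathered}
 M_0=\frac{1}{\sqrt{AB}}\Big[\arctan\Big(\sqrt{\frac BA}\,\frac{x}{1-x}\Big)
 \Big]_{0.03}^{0.97}\ ,\qquad
 M_1=\frac{AM_0+\frac12[\ln D]_{0.03}^{0.97}}{A+B}\ ,\\
 (A+B)\,M_{n+2}=\int x^ndx+2AM_{n+1}-AM_n\ .
\end{gathered}
\ee
Table~\ref{tab:runs} lists the results, from which $\sqrt I=702$ and
$y_*=0.0944$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
\hline
$\sqrt s$ (GeV) & 163 & 240 & 365\\
$L$ (ab$^{-1}$) & 10 & 5 & 1.5\\
\hline
$A$, $B$ & 4.616, 0.4794 & 4.014, 0.6966 & 3.809, 0.7838\\
$b$, $k$ & 1.809, 0.2650 & 1.006, 0.6925 & 0.4613, 1.699\\
$N$ & $2.810\times10^7$ & $6.481\times10^6$ & $8.406\times10^5$\\
$M_0$, $M_1$ & 0.9849, 0.6709 & 0.8874, 0.5708 & 0.8615, 0.5429\\
$M_2$, $M_3$ & 0.5078, 0.4045 & 0.4162, 0.3227 & 0.3906, 0.3000\\
$M_4$, $M_5$ & 0.3326, 0.2795 & 0.2599, 0.2149 & 0.2399, 0.1973\\
$\xi$, $J$ & 0.5156, 0.0708 & 0.4690, 0.0647 & 0.4534, 0.0628\\
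$y_r$ & 0.0356 & 0.0755 & 0.1733\\
$I_r$ & $1.396\times10^5$ & $2.010\times10^5$ & $1.524\times10^5$\\
\hline
\end{tabular}
\caption{\em Machine parameters and the quantities entering the test.}
\label{tab:runs}
\end{table}

It remains to establish eq.(\ref{eps}) from the data. Apply the sum rule to the
first two runs, and average it over $y\in[0.018,0.025]$ and
$y'\in[0.002,0.016]$. Both intervals lie within the acceptance of both runs.
The measured left-hand side, which we call $X$, is a linear combination of four
event counts. The mean of $y^2-y'^2$ is $3.69\times10^{-4}$, and
$y+y'\le0.041$. The second line of eq.(\ref{master}) and the bound $D\le A$
then give
\be
\begin{gathered}
 \langle X\rangle\ge5.92\times10^{-4}\,F(0.041)\ ,\\
 \sigma_X^2\le e^8\Big(\frac1{0.007}+\frac1{0.014}\Big)
 \sum_{r=1,2}\frac{A_rs_r}{N_r}<(2.83\times10^{-5})^2\ .
\end{gathered}
\ee
The first relation holds for couplings of any size.

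In each channel we make the two confidence statements
\be
 \langle X\rangle\le X+5\sigma_X\ ,\qquad
 \langle{\cal O}\rangle\le{\cal O}+2\sqrt I\ .
 \label{cl}
\ee
With millions of events the statistics are Gaussian, and the variances can be
estimated from the observed sums of squared weights. The probability that any
of the four statements fails is below $4.6\%$, whatever their correlations.
Everything that follows is a consequence of eq.(\ref{cl}), so it holds jointly
at 95\% C.L. We quote expected limits, for data equal to the SM prediction
($X={\cal O}=0$).

The first statement gives $F(0.041)<0.24$. By eq.(\ref{scale}), condition
(\ref{eps}) then holds in all three runs with $\epsilon=0.31$, and
eq.(\ref{O}) gives $F(y_*)<4.2\times10^{-3}$. Using eq.(\ref{scale}) once more,
we may take $\epsilon=\max_r3y_*F(y_*)/(2b_rs_r)<0.013$. Hence
$2F(y_*)<4/(0.987\sqrt I)$, which implies, for both $\ell=\mu$ and $\ell=\tau$,
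\be
 \sum_a\frac{|\hat\lambda_{a1\ell}|^2+|\hat\lambda_{a\ell1}|^2}
 {m_a^2+(0.31\TeV)^2}<\Big(\frac{0.076}{\rm TeV}\Big)^2\ .
 \label{main}
\ee
This is our main result. To return to the flavour basis, note that
$|v_i|^2\le H_{ii}\,v^\dagger H^{-1}v$ for any vector $v$ and positive matrix
$H$. Taking $H={\cal M}^2+y_*$ and $v_i=\lambda_{ijk}^*$, we find
\be
 |\lambda_{i1\ell}|\,,\ |\lambda_{i\ell1}|
 <0.076\,\frac{\sqrt{({\cal M}^2)_{ii}+(0.31\TeV)^2}}{\rm TeV}\ .
 \label{each}
\ee
One contour in the coupling--mass plane thus applies to all seven couplings
$\lambda_{12k}$, $\lambda_{13k}$ and $\lambda_{231}$ together. Every point above
it is excluded, whatever the remaining couplings and mass parameters may be.

The limit improves if $\Phi=0$. This is so for any single coupling, and also
for any combination with $\lambda_{121}=\lambda_{131}=0$. We then use the
positive weight $w=x^2/D$, for which $\int wx\,dx>\frac34\int w\,dx$ in each
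run. We have $Q\le hF$, and eq.(\ref{scale}) gives
$F(y)\le F(y_0)(1+y_0/y)$. Since $h/y$ increases, Chebyshev's integral
inequality gives $\int w\,(h/y)\,dx\le\frac{4}{3s}\int wh\,dx$. Therefore
\be
 \int wQ\,dx\le2b\,\epsilon\int wh\,dx\ ,\qquad
 \epsilon=\frac{F(y_0)}{2b}\Big(1+\frac{4y_0}{3s}\Big)\ .
\ee
By Jensen's inequality, eq.(\ref{O}) now holds with $J$ replaced by $M_4$ and
$y_r$ by $sM_5/M_4$. This gives $\sqrt I=1430$ and $y_*=0.0571$. The sum rule,
with $y_0=0.041$, gives $\epsilon<0.37$. A second pass, with $y_0=y_*$, gives
$\epsilon<0.004$. Equations (\ref{main}) and (\ref{each}) then hold with
\be
 0.076\to0.053\ ,\qquad 0.31\TeV\to0.24\TeV\ .
 \label{nos}
\ee

Table~\ref{tab:compare} compares these limits with existing methods at the same
luminosities. Reference~\cite{gtv} projects relative errors
$\delta_r=(1.6,\,3.5,\,9.7)\times10^{-4}$ on the lepton-pair rates, normalized
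to hadrons. In the linear contact approximation these correspond to
$I=\sum_r[k_r/(A_r+B_r)\delta_r]^2=4.28\times10^5$. Adding the
forward--backward asymmetry, as global fits do~\cite{global}, amounts to
counting the two hemispheres separately. Then $J$ is replaced by the sum over
hemispheres of $(\int x^2dx)^2/\int D\,dx$, and $I=1.51\times10^6$. In both
cases the limit is $|\lambda|/m<2I^{-1/4}$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c}
\hline
Method & Assumptions & $|\lambda|/m_{\snu}$ (TeV$^{-1}$)\\
\hline
Rates & linear contact term, $\Phi=0$ & 0.078\\
Rates and asymmetries & linear contact term, $\Phi=0$ & 0.057\\
Eq.(\ref{nos}) & $\Phi=0$ & 0.053\\
Eq.(\ref{each}) & any couplings and spectrum & 0.076\\
\hline
\end{tabular}
\caption{\em Expected $2\sigma$ limits for heavy sneutrinos. The first two rows
are our evaluations of the standard methods. The last two extend to all
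masses.}
\label{tab:compare}
\end{table}

The unrestricted limit is thus as strong as the single-operator limit implied
by the rates of ref.~\cite{gtv}. With $\Phi=0$ the limit on $\lambda^2$ is a
factor of two stronger than that one. Most of this factor is already obtained
from the asymmetry, and the main gain over earlier work lies in the assumptions
removed. For comparison, the present multi-coupling limit from $\nu_\mu e$
scattering is $|\lambda|/m_{\tilde\ell_L}<1.3\TeV^{-1}$, and it covers only
$\lambda_{121}$ and $\lambda_{231}$~\cite{sessolo}.

The other final states of ref.~\cite{dc} can be treated similarly. For Bhabha
scattering, let $F_e$ be $F_1$ with $\ell=1$, and put
$b_t=e^2[1/y-\kappa/(y+m_Z^2)]$. Suppose that all $m_a^2>s$ and neglect the
widths, so that $F_e(-s)\ge F_e(0)\ge F_e(y)$. The amplitudes of
ref.~\cite{krsz} give
\be
\begin{split}
 -R&=4\,[s^2b_tF_e(-s)-y^2bF_e(y)]+2s^2F_e(-s)^2+2y^2F_e(y)^2\\
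   &\ge4F_e(0)\,[s^2b_t-y^2b]\ge0\ .
\end{split}
\ee
The last step uses $yb_t\ge(1-\kappa)e^2\ge sb$. The excess at every angle is
at least that of the linear contact approximation. A limit on
$\sum_a|\hat\lambda_{a11}|^2/m_a^2$ obtained in that approximation by counting
events is therefore valid for all such spectra.

For down-type quark pairs, up-squark exchange gives eq.(\ref{R}) with $F_2=0$,
$b\to b/3$ and an overall colour factor. For up-type pairs, down-squark
exchange gives the same form with $y=-u$, $\Phi=0$, and $b$ the modulus of the
$LL$ amplitude. Equations (\ref{sumrule}) and (\ref{master}) then apply to the
$\lambda'$, and to leptoquarks with the same couplings. Their use requires
flavour and charge tags, and we quote no numbers.

Our figures are projections evaluated from the formulae above, without a
detector simulation. The efficiencies of ref.~\cite{dc} would weaken them by
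less than 3\%. A common luminosity error of $10^{-4}$ shifts ${\cal O}$ by
$10^{-4}\sum_rk_rN_r|\int wD\,dx|\simeq213$. Added in quadrature to $\sqrt I$,
it weakens eq.(\ref{each}) by about 2\%. As in other projections, the SM
prediction must be known to about $10^{-4}$. An experimental analysis must also
include radiative corrections to the sneutrino terms, which we have not
computed. The couplings $\lambda_{232}$ and $\lambda_{233}$ enter only through
$\Phi$ and are not bounded.

In summary, a single energy above the $W$-pair threshold leaves blind spots in
the search for virtual sneutrinos, even when only one coupling is present.
Comparing two energies at fixed momentum transfer removes them, because the
squared sneutrino amplitudes cancel exactly. Muon and tau pairs then bound
seven $R$-parity-violating couplings simultaneously, with no assumption about
their hierarchy or about the sneutrino spectrum.

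\end{document}
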